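# Analyticity and sharp regularity thresholds for the invariant densities of randomly switched linear ODEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin, Hurth, Lawley and Mattingly studied random switching between two stable linear vector fields in the plane. They conjectured that the invariant densities are smooth inside their support, made a second conjecture on boundedness at the boundary, and left the critical switching rates open. We settle all three questions. In every dimension, for real spectrum and all switching rates, the densities are real-analytic inside the support. For the diagonal model in every dimension, we find necessary and sufficient conditions for each density to lie in $L^s$, $L^\infty$ or $C^r$. In the plane we determine the densities up to constant factors on the whole interior of the support, and we compute the exact leading term on the boundary arc where singularities form.

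## 1. Setting and results

Let $d\ge2$. Let $A$ be a real $d\times d$ matrix whose eigenvalues have positive real parts, and let $b\in\mathbb R^d$ be cyclic, meaning that $b,Ab,\dots,A^{d-1}b$ are linearly independent. For $i\in\{0,1\}$ put
$$F_i(x)=-A(x-ib),\qquad \Phi_i^t(x)=ib+e^{-tA}(x-ib).$$
Let $I_t$ be the Markov chain on $\{0,1\}$ that leaves $i$ at rate $\lambda_i>0$, and let $\dot X_t=F_{I_t}(X_t)$. Write $\sigma=\operatorname{tr}A$, and let $\alpha$ be the largest real part of an eigenvalue of $A$.

The **diagonal model** is
$$A=\operatorname{diag}(a_1,\dots,a_d),\qquad \alpha=a_1>a_2>\dots>a_d>0,\qquad b=(1,\dots,1).$$
For this model we write $\beta=a_2$ and $\gamma=\alpha/\beta>1$. The case $d=2$ is the **planar model** of [1].

In the stationary regime $X_0=\mathcal X(J)$ with $J(t)=I_{-t}$, where
$$\mathcal X(J)=\int_0^\infty J(t)\,e^{-tA}Ab\,dt .$$
The $\{0,1\}$-valued step functions are weak-$*$ dense among the $[0,1]$-valued functions. Hence both measures $\mu_i=\mathbb P(X_0\in\cdot\,,\,I_0=i)$ have support
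$$\Gamma=\{\mathcal X(J):\ J:[0,\infty)\to[0,1]\text{ measurable}\}.$$
This set is compact, convex and forward invariant under both flows. The invariant law is unique, and $\mu_i$ has a density $\rho_i$ with a lower semicontinuous version that is positive on the interior $\Gamma^\circ$ [3, Proposition 2.1]. In particular, $\rho_i$ is bounded below by a positive constant on each compact subset of $\Gamma^\circ$.

The reflection $x\mapsto b-x$ exchanges the two flows, so statements about $\rho_0$ give corresponding statements about $\rho_1$.

In the planar model, $\Gamma^\circ$ is the set
$$\Omega=\{0<x_2<1,\ D_0>0,\ D_1>0\},\qquad D_0=x_1-x_2^\gamma,\quad D_1=1-x_1-(1-x_2)^\gamma .$$
Let $\partial_0=\{(c^\gamma,c):0<c<1\}$ be its left boundary arc.

### Previous results

For the planar model, Bakhtin, Hurth, Lawley and Mattingly [1, Theorems 1 and 2] proved the following.

- The density $\rho_0$ is unbounded near $0$ if $\lambda_0<\alpha+\beta$, and unbounded along $\partial_0$ if $\lambda_1<\beta$.
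- It is bounded if $\lambda_0>\alpha+\beta$ and $\lambda_1>\beta$.
- It is bounded away from the origin if $\lambda_0,\lambda_1>\beta$, and away from $\overline{\partial_0}$ for all rates.

They conjectured that $\rho_i\in C^\infty(\Gamma^\circ)$. They also conjectured that $\lambda_1>\beta$ alone gives boundedness away from the origin, and they left the critical rates open [1, Remark 1]. The one-dimensional theory is in [2].

For general switching systems, Benaïm and Tough [4, 5] proved $C^r$ regularity under a bracket condition and sufficiently fast switching. The best quantitative result I know for the present model is due to Benaïm and Bichard [3, Theorem 2.2]:
$$\min(\lambda_0,\lambda_1)>\sigma+r\alpha\quad\Longrightarrow\quad\rho_0,\rho_1\in C^r(\mathbb R^d).\tag{1}$$
For fixed rates this gives only finitely many derivatives, and for slow switching it does not apply.

### New results

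**Theorem 1.** *Suppose that all eigenvalues of $A$ are real. Then, for all $\lambda_0,\lambda_1>0$, the densities $\rho_0,\rho_1$ are real-analytic on $\Gamma^\circ$.*

**Theorem 2.** *In the diagonal model, in every dimension $d\ge2$, the following hold.*

*(a) For $1<s<\infty$, $\rho_0\in L^s$ if and only if $\lambda_0>(1-\frac1s)\sigma$ and $\lambda_1>(1-\frac1s)(\sigma-\alpha)$.*

*(b) $\rho_0\in L^\infty$ if and only if $\lambda_0\ge\sigma$ and $\lambda_1\ge\sigma-\alpha$.*

*(c) For an integer $r\ge0$, $\rho_0\in C^r(\mathbb R^d)$ if and only if $\lambda_0>\sigma+r\alpha$ and $\lambda_1>\sigma+(r-1)\alpha$.*

*The conditions in (a) and (c) are sufficient for every pair $(A,b)$ as above, including those with non-real eigenvalues.*

Part (c) implies (1), lowers by $\alpha$ the value of $\lambda_1$ needed for $\rho_0$, and shows that the new condition is optimal.

We write $f\asymp g$ if $f/g$ lies between two positive constants depending only on the parameters of the model.

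**Theorem 3.** *In the planar model, let $\lambda_0,\lambda_1>0$ be arbitrary, and put $p=\lambda_0/\beta$, $q=\lambda_1/\beta$.*

*(a) On all of $\Omega$,*
$$\rho_0(x)\asymp G_0(x):=\frac1{D_0}\Big(\frac{x_2}{x_1}\Big)^{\frac1{\gamma-1}}\Big(\frac{D_0}{x_1}\Big)^{q}\Big(\frac{D_1}{1-x_1}\Big)^{p}.\tag{2}$$

*(b) For $0<c<1$, with $\mathrm B$ denoting the beta function,*
$$\lim_{\Omega\ni x\to(c^\gamma,c)}\Big(\frac{D_0}{x_1}\Big)^{1-q}\rho_0(x)=\frac{q\,c^{\,p-1-\gamma}}{\gamma^{q}\,\mathrm B(p,q)} .$$

In particular, for every $\lambda_0>0$, the density $\rho_0$ is bounded away from the origin if and only if $\lambda_1\ge\beta$; see (9) below. This proves the second conjecture of [1] and includes its endpoint. At $\lambda_1=\beta$ the density jumps across $\partial_0$ by exactly $(\lambda_0/\alpha)c^{\,p-1-\gamma}$. In the doubly critical case $\lambda_0=\alpha+\beta$, $\lambda_1=\beta$, singled out in [1], it is bounded but not continuous on $\mathbb R^2$.

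## 2. Preliminaries

The stationary forward equations hold in the sense of distributions on $\mathbb R^d$:
$$L_i\rho_i=\lambda_{1-i}\rho_{1-i},\qquad L_if:=\operatorname{div}(fF_i)+\lambda_if.\tag{3}$$
Conditioning on the last switch gives their integral form (see [1, Section 5]):
$$\rho_i=\lambda_{1-i}R_i\rho_{1-i}\ \text{ a.e.},\qquad R_if(x):=\int_0^\infty e^{(\sigma-\lambda_i)t}f(\Phi_i^{-t}x)\,dt.\tag{4}$$
Thus $\rho_0=K\rho_0$, where $K=\lambda_0\lambda_1R_0R_1$ is a positive operator that preserves integrals.

For $\xi\ne0$ put $\phi_\xi(t)=\xi\cdot e^{-tA}Ab$. By cyclicity, $\phi_\xi\not\equiv0$. The next lemma is classical in linear control theory.

**Lemma 4.** *Suppose that the eigenvalues of $A$ are real. Then $\phi_\xi$ has at most $d-1$ real zeros, counted with multiplicity. If $J$ is $\{0,1\}$-valued with at most $d-1$ switches, then $\mathcal X(J)\in\partial\Gamma$.*

*Proof.* The function $\phi_\xi$ is annihilated by a product of $d$ operators $\frac d{dt}+a$ with $a$ real. The first claim follows from Rolle's theorem by induction on the number of factors.

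Suppose that $J$ has exactly $d-1$ switches, and choose $\xi\ne0$ such that $\phi_\xi$ vanishes at them. These zeros are simple and there are no others. After changing the sign of $\xi$ if necessary, $J=\mathbf 1_{\{\phi_\xi>0\}}$ a.e. So $\mathcal X(J)$ maximizes $x\mapsto\xi\cdot x$ on $\Gamma$ and lies in $\partial\Gamma$. If $J$ has fewer switches, add switches at times tending to infinity and use that $\partial\Gamma$ is closed. ∎

## 3. Proof of Theorem 1

We show that a singularity can be followed backward in time forever, along a trajectory that switches at most $d-1$ times. Lemma 4 then places it on $\partial\Gamma$.

We use three standard facts about the analytic wave front set $WF_A(f)$ of a compactly supported distribution $f$.

**(W1)** It is a closed subset of $\operatorname{supp}f\times(\mathbb R^d\setminus0)$, and $f$ is analytic outside its projection to $\mathbb R^d$. Differential operators with analytic coefficients do not enlarge it, and $WF_A(f+g)\subset WF_A(f)\cup WF_A(g)$. For an invertible matrix $M$, we have $(x,M^{\mathsf T}\eta)\in WF_A(f\circ M)$ if and only if $(Mx,\eta)\in WF_A(f)$. See [7, §§8.4–8.5].

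**(W2)** Let $P$ be a differential operator with analytic coefficients and real principal symbol $g$, and suppose $Pf=0$. Then $WF_A(f)\subset\{g=0\}$ [7, Theorem 8.6.1]. A connected integral curve of the Hamilton field $H_g$ that lies in $\{g=0,\ \partial_\xi g\neq0\}$ is either contained in $WF_A(f)$ or disjoint from it [6, 8].

**(W3)** We have $(x_0,\xi_0)\notin WF_A(f)$ if and only if, for some $c>0$,
$$\int e^{\sqrt{-1}\,(x-y)\cdot\xi/h-|x-y|^2/2h}f(y)\,dy=O(e^{-c/h})\qquad(h\downarrow0)$$
uniformly for $(x,\xi)$ near $(x_0,\xi_0)$. See [9] and [7, §9.6].

The transform in (W3) commutes with translations. By compactness, it follows that for every finite compactly supported measure $\nu$,
$$WF_A(\nu*f)\subset\{(x+z,\xi):(x,\xi)\in WF_A(f),\ z\in\operatorname{supp}\nu\}.\tag{5}$$

By (3) and (W1), $\rho_0$ and $\rho_1$ have the same analytic wave front set, which we call $W$. Moreover,
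$$(L_1L_0-\lambda_0\lambda_1)\rho_0=0.$$
Up to sign, the principal symbol of this operator is $g_0g_1$, where $g_i(x,\xi)=\xi\cdot F_i(x)$.

Fix $(x,\xi)\in W$. We must prove that $x\in\partial\Gamma$. Put
$$\xi_t=e^{-tA^{\mathsf T}}\xi,\qquad W_t=\{y:(y,\xi_t)\in W\}\subset\Gamma .$$
For every $y$ we have $g_1(y,\xi_t)-g_0(y,\xi_t)=\phi_\xi(t)$.

**Step 1.** *Let $\phi_\xi\ne0$ on an open interval $\mathcal I$, let $s\in\mathcal I$, and let $y\in W_s\setminus\{0,b\}$. Then there is $i$ such that $\Phi_i^{s-t}y\in W_t$ for all $t\in\mathcal I$.*

By (W2), $g_i(y,\xi_s)=0$ for some $i$. The curve $t\mapsto(\Phi_i^{s-t}y,\xi_t)$ is an integral curve of $-H_{g_i}$. Along it, for $t\in\mathcal I$,
$$g_i=0,\qquad g_{1-i}=\pm\phi_\xi(t)\ne0,\qquad F_i\ne0 .$$
On this curve we therefore have $H_{g_0g_1}=g_{1-i}H_{g_i}$ and $\partial_\xi(g_0g_1)=g_{1-i}F_i\neq0$. The claim follows from (W2).

**Step 2.** *If $y\in W_s$ and $0<h\le1$, there is $y'\in W_{s+h}$ with $|y'-y|\le Ch$. This holds even if $\phi_\xi(s)=0$.*

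We have $X_h=e^{-hA}X_0+Z_h$, where $Z_h=\int_0^hI_{h-t}e^{-tA}Ab\,dt$ satisfies $|Z_h|\le Ch$. Given $I_0$, the pair $(Z_h,I_h)$ is independent of $X_0$. Stationarity therefore gives
$$\rho_0=\sum_{j=0}^1\nu_j*\big(e^{\sigma h}\rho_j\circ e^{hA}\big),$$
with finite measures $\nu_j$ supported in $\{|z|\le Ch\}$. By (5) and (W1), there is $z$ with $|z|\le Ch$ such that $y'=e^{hA}(y-z)\in W_{s+h}$. Since $\Gamma$ is bounded, $|y'-y|=O(h)$.

**Step 3.** Let $t_1<\dots<t_k$ be the positive zeros of $\phi_\xi$, so that $k\le d-1$. Put $t_0=0$ and $t_{k+1}=\infty$.

Suppose that $y\in W_{t_j}\setminus\{0,b\}$. Step 2 gives points $y_n\in W_{t_j+1/n}$ converging to $y$. For large $n$, apply Step 1 to $y_n$ on $(t_j,t_{j+1})$, and pass to a subsequence on which the index $i$ is constant. Since $W$ is closed,
$$\Phi_i^{t_j-t}y\in W_t\qquad\text{for all finite }t\in[t_j,t_{j+1}].$$

Start from $x\in W_0$ and apply this for $j=0,\dots,k$ in turn. If the point reached at some time $t_j$ is an equilibrium $ib$, stay there forever using the field $F_i$. We obtain a $\{0,1\}$-valued function $J$ with at most $d-1$ switches, and a path $y:[0,\infty)\to\Gamma$ with $y(0)=x$ and $\dot y=-F_{J(t)}(y)$. Integration gives
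$$x=\int_0^TJ(t)e^{-tA}Ab\,dt+e^{-TA}y(T).$$
Letting $T\to\infty$ yields $x=\mathcal X(J)$, so $x\in\partial\Gamma$ by Lemma 4. ∎

**Remark.** The assumption of real spectrum cannot be dropped. If $d=2$ and the eigenvalues are non-real, every $\phi_\xi$ takes positive values on $(0,\infty)$, so $0\in\Gamma^\circ$. By (4), the set $e^{-TA}\Gamma$ has $\mu_0$-measure at least $ce^{-\lambda_0T}$, while its volume is $e^{-\sigma T}|\Gamma|$. Hence $\rho_0$ is unbounded near $0$ when $\lambda_0<\sigma$. Compare [4].

## 4. Thresholds

This section proves all of Theorem 2 except sufficiency in (b), which is proved in Section 5.

### 4.1. A regularity criterion

We use the decomposition into a smoothing part and a small part due to Benaïm and Tough [5], together with a submersion property observed by Benaïm and Bichard [3].

The operator $K^d$ averages, over independent exponential times $\mathbf t=(t_1,\dots,t_{2d})$, the pushforwards under the maps
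$$y\mapsto\Phi_0^{t_1}\Phi_1^{t_2}\cdots\Phi_1^{t_{2d}}y=\sum_{j=1}^{2d}(-1)^{j-1}e^{-s_jA}b+e^{-s_{2d}A}y,\qquad s_j=t_1+\dots+t_j .$$
The Jacobian of the right side with respect to $(s_1,\dots,s_d)$ is
$$\pm\det(e^{-s_1A}Ab,\dots,e^{-s_dA}Ab).$$
It is analytic and independent of $y$. It is not identically zero, because the vectors $e^{-tA}Ab$, $t>0$, span $\mathbb R^d$. So it is nonzero on an open set $U\subset(0,\infty)^{2d}$ of full measure. If the spectrum is real, then $U=(0,\infty)^{2d}$ by Lemma 4.

For $\psi\in C_c^\infty(U)$ with $0\le\psi\le1$, let $Q_\psi$ be obtained by inserting the weight $\psi(\mathbf t)$ in this average. A submersion pushes a smooth compactly supported density forward to a smooth density, which depends smoothly on the parameter $y$. A submersion is also an open map. Therefore $Q_\psi\rho_0\in C_c^\infty(\Gamma^\circ)$.

**Lemma 5.** *Let $E\supset C_c^\infty(\Gamma^\circ)$ be a Banach space continuously embedded in $L^1(\Gamma)$, and suppose that $K$ is bounded on $E$. If $\Delta=K^2(K^d-Q_\psi)$ has norm less than $1$ on $E$ for some $\psi\not\equiv0$, then $\rho_0\in E$.*

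*Proof.* The operator $\Delta$ is positive and multiplies integrals by $1-\mathbb E\psi(\mathbf t)<1$. Iterating the identity $\rho_0=K^2Q_\psi\rho_0+\Delta\rho_0$ gives
$$\rho_0=\sum_{n\ge0}\Delta^nK^2Q_\psi\rho_0\quad\text{in }L^1 .$$
This series also converges in $E$. ∎

### 4.2. Sufficiency in (a) and (c) for general $(A,b)$

The improvement over (1) comes from the following crossing estimate. For all $x\in\mathbb R^d$ and $n,\tau\ge0$,
$$\big|\{t\in[n,n+1]:\ \Phi_0^{-t}x\in\Phi_1^\tau\Gamma\}\big|\le Ce^{-\alpha\tau}.\tag{6}$$
To prove it, take a complex linear form $\ell\neq0$ with $\ell A=\zeta\ell$ and $\operatorname{Re}\zeta=\alpha$. Cyclicity gives $\ell(b)\ne0$, so we may assume $\ell(b)=1$. On $\Phi_1^\tau\Gamma$ we have $|\ell-1|\le Ce^{-\alpha\tau}$. Every $t$ in the set in (6) therefore satisfies
$$\big|\,e^{\alpha t}|\ell(x)|-1\big|\le Ce^{-\alpha\tau}.$$
This proves (6) for large $\tau$. For bounded $\tau$ the estimate is trivial.

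Write $K=\sum_{n\ge0}\int_0^\infty K_{n,\tau}\,d\tau$, where
$$K_{n,\tau}f(x)=\lambda_0\lambda_1\int_n^{n+1}e^{(\sigma-\lambda_0)t+(\sigma-\lambda_1)\tau}f(\Phi_1^{-\tau}\Phi_0^{-t}x)\,dt .$$
Let $E$ be either $L^s(\Gamma)$ or the space of $C^r(\mathbb R^d)$ functions vanishing outside $\Gamma$. For $f\in E$, the integrand vanishes unless $t$ belongs to the set in (6). In the $C^r$ case, so do its $x$-derivatives.

Put $\kappa=1-1/s$. Hölder's inequality in $t$, estimate (6), and integration in $x$ give
$$\|K_{n,\tau}\|_{L^s\to L^s}\le C\,e^{(\kappa\sigma-\lambda_0)n}\,e^{(\kappa(\sigma-\alpha)-\lambda_1)\tau}.$$
Each $x$-derivative costs a factor $\|e^{(t+\tau)A}\|$. Hence, for every $\eta>0$,
$$\|K_{n,\tau}\|_{C^r\to C^r}\le C_\eta\, e^{(\sigma+r\alpha+\eta-\lambda_0)n}\,e^{(\sigma+(r-1)\alpha+\eta-\lambda_1)\tau}.$$

Under the respective hypotheses, and for small $\eta$, these bounds decay exponentially in $n$ and $\tau$. So $K$ is bounded on $E$, and it is the norm limit of its truncations $K_L$ to $t,\tau\le L$, $L\in\mathbb N$. It follows that $K_L^d\to K^d$ in norm.

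For fixed $L$ and $\psi$ supported in $U\cap(0,L)^{2d}$,
$$\|K_L^d-Q_\psi\|_{E\to E}\le C_L\int_{(0,L)^{2d}}(1-\psi)\,d\mathbf t .$$
Since $U$ has full measure, this can be made arbitrarily small. Lemma 5 gives $\rho_0\in E$. ∎

### 4.3. Necessity in the diagonal model

We extend the comparison of mass and volume used in [1, Section 6]. For $T\ge1$ put
$$B_T=\prod_k[0,e^{-a_kT}],\qquad H_T=\bigcup_{t\ge0}\Phi_0^t(b-B_T).$$
Since $\Gamma\subset[0,1]^d$, we have $\Phi_0^t\Gamma\subset B_T$ and $\Phi_1^t\Gamma\subset b-B_T$ for $t\ge T$. Also $\Phi_0^t(b-B_T)\subset b-2B_T$ for $0\le t\le e^{-\alpha T}/\alpha$. By (4), $\mu_1(b-B_T)\ge ce^{-\lambda_1T}$, and
$$\mu_0(B_T)\ge ce^{-\lambda_0T},\qquad \mu_0(b-2B_T)\ge ce^{-(\lambda_1+\alpha)T},\qquad\mu_0(H_T)\ge ce^{-\lambda_1T}.$$

The first two sets have volume $O(e^{-\sigma T})$. For $k\ge2$, the function $x_k/x_1^{a_k/a_1}$ is invariant under $\Phi_0$ and equals $1+O(e^{-a_kT})$ on $b-B_T$. Hence $|H_T|=O(e^{-(\sigma-\alpha)T})$.

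If $\rho_0\in L^s$ with $s<\infty$, then $\mu_0(B)=o(|B|^{1-1/s})$ as $|B|\to0$. Applying this to $B_T$ and $H_T$ gives the inequalities in (a).

If $\rho_0$ is bounded, then $\mu_0(B_T)$ and $\mu_0(b-2B_T)$ are $O(e^{-\sigma T})$. This gives the inequalities in (b).

If $\rho_0\in C^r(\mathbb R^d)$, then $\rho_0$ and its derivatives up to order $r$ vanish on $\{x_1=0\}\cup\{x_1=1\}$. By Taylor's formula, $\rho_0=o(e^{-r\alpha T})$ uniformly on $B_T\cup(b-2B_T)$. Both masses are then $o(e^{-(\sigma+r\alpha)T})$, which gives the inequalities in (c). ∎

## 5. Pointwise estimates and the critical rates

In Sections 5.1 and 5.2 we work in the plane with arbitrary parameters $p,q>0$. Define $G_0$ by (2). Define $G_1(x)$ to be $G_0(b-x)$ with $p$ and $q$ exchanged.

### 5.1. Coordinates

Put
$$x(u,v)=\big(u^\gamma(1-v^\gamma),\ u(1-v)\big),\qquad 0<u,v<1 .$$
This is the point $\Phi_0^t\Phi_1^\tau(0)$ with $u=e^{-\beta t}$ and $v=e^{-\beta\tau}$.

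The map is a diffeomorphism from $(0,1)^2$ onto $\Omega$. Indeed, $x_1/x_2^\gamma=(1-v^\gamma)/(1-v)^\gamma$ increases strictly from $1$ to $\infty$, so it determines $v$, and then $x_2$ determines $u>0$. For fixed $v$, the ratio $x_1/x_2$ increases with $u$, while $(1-(1-x_2)^\gamma)/x_2$ decreases. They agree at $u=1$, so $D_1>0$ exactly when $u<1$. The absolute value of the Jacobian is $\gamma u^\gamma(1-v^{\gamma-1})$.

Write $h=1-u$ and $m=m(x)=\min(1,h/v^\gamma)$.

**Lemma 6.** *On $\Omega$,*
$$\begin{gathered}x_1\asymp u^\gamma(1-v),\qquad 1-x_1\asymp h+v^\gamma,\qquad 1-x_2\asymp h+v,\\ D_0\asymp u^\gamma v(1-v),\qquad D_1\asymp h\,x_2 .\end{gathered}\tag{7}$$

*Proof.* The first line follows from $1-z^\gamma\asymp1-z$ and $z+z'-zz'\asymp z+z'$ for $z,z'\in[0,1]$.

For $\xi,\eta>0$ with $\xi+\eta\le1$, put
$$S(\xi,\eta)=1-(1-\xi)^\gamma-(1-\eta)^\gamma+(1-\xi-\eta)^\gamma
=\gamma(\gamma-1)\,\xi\eta\int_0^1\!\!\int_0^1(1-\xi s-\eta t)^{\gamma-2}\,ds\,dt .$$
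The integrand lies between $1$ and $(1-\max(s,t))^{\gamma-2}$, and the latter function is positive and integrable. So $S(\xi,\eta)\asymp\xi\eta$. Finally, $D_0=u^\gamma S(v,1-v)$ and $D_1=S(h,x_2)$. ∎

Let $(u',v')$ be the coordinates of $b-x$. Applying (7) to both $x$ and $b-x$ gives
$$\begin{aligned}
(u')^{\gamma-1}&\asymp\frac{1-x_1}{1-x_2}\asymp\frac{h+v^\gamma}{h+v},&
1-u'&\asymp\frac{D_0}{1-x_2}\asymp\frac{u^\gamma v(1-v)}{h+v},\\
v'&\asymp\frac{D_1}{1-x_1}\asymp x_2\,m,&
1-v'&=\frac{1-x_2}{u'}\asymp\frac{h+v}{u'} .
\end{aligned}\tag{8}$$
It also gives
$$G_0\asymp x_2^{p-1}u^{-\gamma}v^{q-1}m^p,\qquad G_1\asymp\frac{x_2^{p-1}v^{q}m^p}{h\,u'} .\tag{9}$$
In particular $G_0\,dx\le Cu^{p-1}v^{q-1}du\,dv$, so $G_0$ is integrable.

### 5.2. Backward steps

For functions on $\Omega$, extended by zero, define
$$T_0f(x)=\int_0^\infty e^{(\alpha+\beta-p\beta)t}f(\Phi_0^{-t}x)\,dt,\qquad T_1f(x)=\int_0^\infty e^{(\alpha+\beta-q\beta)t}f(\Phi_1^{-t}x)\,dt .$$
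Call the move $x\to z=\Phi_i^{-t}x\in\Omega$ an *$i$-step of duration $t$*.

A $0$-step goes from $x(u,v)$ to $z=x(w,v)$ with $u<w<1$, and its duration is $\beta^{-1}\log(w/u)$. Put
$$\theta=\frac{1-w}{\min(v^\gamma,\,1-u)} .$$
For $0<\varepsilon\le1/4$, call the step *$\varepsilon$-good* if
$$\varepsilon\le\theta\le1/\varepsilon\qquad\text{and}\qquad 1-w\le(1-\varepsilon)(1-u).$$
A $1$-step $x\to z$ is $\varepsilon$-good if the $0$-step $b-x\to b-z$ is. Let $T_i^\varepsilon$ be the part of the integral $T_i$ that comes from $\varepsilon$-good steps.

The next two lemmas show that good steps carry almost all the weight, and that three of them lead from any point into a fixed compact set.

**Lemma 7.** *There are constants $C,c>0$ and a function $\delta$, with $\delta(\varepsilon)\to0$ as $\varepsilon\to0$, such that for $i=0,1$,*
$$T_iG_{1-i}\le CG_i,\qquad (T_i-T_i^\varepsilon)G_{1-i}\le\delta(\varepsilon)G_i,\qquad T_i^{1/4}G_{1-i}\ge cG_i .$$

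*Proof.* By symmetry we may take $i=0$. In coordinates,
$$T_0f(x)=\frac1\beta\int_u^1\Big(\frac wu\Big)^{1+\gamma-p}f(z)\,\frac{dw}w,\qquad z=x(w,v).$$
We have $m(z)/m(x)=\min(\theta,1)$ and $|dw|/(1-w)=|d\theta|/\theta$. So (9) gives, for every measurable $g\ge0$,
$$\frac{T_0(gG_1)(x)}{G_0(x)}\asymp\int g(z)\,\min(\theta,1)^p\;w^{\gamma-1}\,\frac{v}{u'(z)}\;\frac{d\theta}\theta.\tag{10}$$
The range of integration is $0<\theta<\max(1,(1-u)/v^\gamma)$.

By the definition of the coordinates and (7),
$$u'(z)^\gamma\ge1-z_1\asymp(1-w)+v^\gamma.$$
If $\theta>1$, then $1-w=\theta v^\gamma$. Hence $v/u'(z)\le C\min(1,\theta^{-1/\gamma})$, and the measure in (10) is at most
$$C\min(\theta^p,\theta^{-1/\gamma})\,\frac{d\theta}\theta .$$
This proves the first bound.

The steps with $1-w>(1-\varepsilon)(1-u)$ have $d\theta/\theta$-measure $\log\frac1{1-\varepsilon}$. So the second bound holds with $\delta(\varepsilon)=C(\varepsilon^p+\varepsilon^{1/\gamma}+\varepsilon)$.

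Finally, every step with $\frac14\le\theta\le\frac12$ is $\frac14$-good. For such a step $w\ge\frac12$, and $u'(z)\asymp v$ by (8). The third bound now follows from (10). ∎

**Lemma 8.** *For each $\varepsilon$ there are a compact set $\Omega_\varepsilon\subset\Omega$ and a number $L>1$ with the following property. Let $x^0\to x^1\to x^2\to\cdots$ be a chain of $\varepsilon$-good steps of types $0,1,0,\dots$. Then, for $n\ge3$, we have $x^n\in\Omega_\varepsilon$, and the step leaving $x^n$ has duration in $[1/L,L]$. If $m(x^0)=1$ and $v(x^0)\le\frac12$, then also $x^2\in\Omega_\varepsilon$.*

*Proof.* In this proof constants may depend on $\varepsilon$. For a good $0$-step $x(u,v)\to z=x(w,v)$ we have
$$w\ge\varepsilon,\qquad 1-w\le v^\gamma/\varepsilon,\qquad m(z)\asymp m(x).$$
Let $u_n,v_n,m_n$ be the values of $u,v,m$ at $x^n$ for even $n$, and at $b-x^n$ for odd $n$. Applying (8) at the endpoint of each step gives
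$$u_{n+1}\asymp v_n,\qquad1-u_{n+1}\asymp1-v_n,\qquad v_{n+1}\asymp(1-v_n)m_n,\qquad1-v_{n+1}\asymp1 .$$
It follows that
$$m_{n+1}\asymp\min\big(1,(1-v_n)^{1-\gamma}m_n^{-\gamma}\big)=1.$$
We obtain, in turn:

- $m_n\asymp1$ and $1-v_n\asymp1$ for $n\ge1$;
- $v_n\asymp1$ for $n\ge2$;
- $u_n\asymp1$ and $1-u_n\asymp1$ for $n\ge3$.

Thus $(u_n,v_n)$ lies in a fixed compact subset of $(0,1)^2$ for $n\ge3$. If $m_0=1$ and $v_0\le\frac12$, each conclusion holds one step earlier. The bounds on the duration follow from $u+\varepsilon(1-u)\le w<1$. ∎

### 5.3. An upper bound in every dimension

**Proposition 9.** *In the diagonal model, let $\sigma'=a_3+\dots+a_d$, with $\sigma'=0$ if $d=2$. Suppose that*
$$p=\frac{\lambda_0-\sigma'}\beta>0,\qquad q=\frac{\lambda_1-\sigma'}\beta>0.$$
*Then $\rho_0(x)\le C\,G_0(x_1,x_2)$ on $\Gamma^\circ$.*

*Proof.* The projection $\pi(x)=(x_1,x_2)$ maps $\Gamma^\circ$ into $\Omega$ and intertwines the flows with the planar flows. We have
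$$\sigma-\lambda_0=\alpha+\beta-p\beta,\qquad \sigma-\lambda_1=\alpha+\beta-q\beta.$$
Hence $|f|\le g\circ\pi$ implies $|R_if|\le(T_ig)\circ\pi$.

Let $E$ be the space of functions vanishing outside $\Gamma^\circ$ for which the norm $\operatorname{ess\,sup}|f|/(G_0\circ\pi)$ is finite. It contains $C_c^\infty(\Gamma^\circ)$, and it embeds continuously in $L^1$ because $G_0$ is integrable. By Lemma 7, $K$ is bounded on $E$.

Given $\varepsilon$, take $L$ from Lemma 8 and choose $\psi$ equal to $1$ on $[1/L,L]^{2d}$. This is possible because the spectrum is real.

The value $K^2(K^d-Q_\psi)f(x)$ is an integral over chains of $2d+4$ alternating backward steps from $x$. It carries the factor $1-\psi$, evaluated at the last $2d$ durations. By forward invariance, every contributing chain stays in $\Gamma^\circ$. By Lemma 8, the factor $1-\psi$ vanishes if all the projected steps are $\varepsilon$-good.

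Sum over the position of a step that is not $\varepsilon$-good, and apply Lemma 7 to each step. This gives
$$\|K^2(K^d-Q_\psi)\|_{E\to E}\le(2d+4)(\lambda_0\lambda_1)^{d+2}C^{2d+3}\,\delta(\varepsilon).$$
For small $\varepsilon$ the right side is less than $1$, so $\rho_0\in E$ by Lemma 5. The bound holds at every point of $\Gamma^\circ$ for the continuous version provided by Theorem 1. ∎

**Sufficiency in Theorem 2(b).** If $\lambda_0\ge\sigma$ and $\lambda_1\ge\sigma-\alpha$, then $p\ge1+\gamma$ and $q\ge1$ in Proposition 9. By (9),
$$G_0\asymp u^{p-1-\gamma}(1-v)^{p-1}v^{q-1}m^p\le1 .$$
This completes the proof of Theorem 2. ∎

**Proof of Theorem 3(a).** The upper bound is Proposition 9 with $d=2$.

For the lower bound, note that $R_i=T_i$ in the planar model. We have $\rho_1\ge c'G_1$ on the compact set $\Omega_{1/4}$ for some $c'>0$. By (4) and Lemmas 8 and 7,
$$\rho_0=\lambda_0\lambda_1^2\,T_0T_1T_0\rho_1\ \ge\ c'\lambda_0\lambda_1^2\,T_0^{1/4}T_1^{1/4}T_0^{1/4}G_1\ \ge\ c'c^3\lambda_0\lambda_1^2\,G_0$$
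almost everywhere. By continuity the resulting bound holds everywhere on $\Omega$. ∎

## 6. Proof of Theorem 3(b)

Let $x=x(u,v)\to(c^\gamma,c)$. Then $u\to c$ and $v\to0$, so eventually $m(x)=1$ and $v\le\frac12$.

We first claim that, for $f\in C_c(\Omega)$,
$$v^{1-q}Kf(x)\longrightarrow\frac{pq}{\gamma}\,c^{\,p-1-\gamma}\int_\Omega f(y)(1-y_2)^{-q}\,dy.\tag{11}$$
In the double integral defining $Kf(x)$, write $z=\Phi_0^{-t}x=x(w,v)$ and $y=\Phi_1^{-\tau}z$. Substituting $w=1-\theta v^\gamma$ and $s=ve^{\beta\tau}$ gives
$$Kf(x)=pq\,u^{p-1-\gamma}v^{q-1}\int_v^\infty\!\!\int_0^{(1-u)/v^\gamma}w^{\gamma-p}s^{\gamma-q}f(y)\,d\theta\,ds .$$
For fixed $(\theta,s)$, as $v\to0$,
$$b-y=\Big(s^\gamma\,\frac{1-w^\gamma+w^\gamma v^\gamma}{v^\gamma},\ \ s\,\frac{1-w+wv}{v}\Big)\longrightarrow\big(s^\gamma(1+\gamma\theta),\ s\big).$$

To justify passing to the limit, suppose that $y\in\operatorname{supp}f$. For bounded $\tau$, the point $z=\Phi_1^\tau y$ stays in a compact subset of $\Omega$. Since $v(z)=v\to0$, we must have $\tau\to\infty$, uniformly in $y$. Consequently
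$$1-w\le1-z_1=o(1-z_2).$$
As $1-z_2=1-w+wv$, it follows that $1-z_2\sim v$. Thus $s\sim1-y_2$ and $\theta\le(1-y_1)/s^\gamma$. For small $v$, the integrand is therefore uniformly bounded and supported in a fixed compact subset of $\{\theta\ge0,\ s>0\}$.

Dominated convergence applies. In the limiting integral, the substitution $b-y=(s^\gamma(1+\gamma\theta),s)$ has Jacobian $\gamma s^\gamma$, and its range contains $\Omega$. This proves (11).

Now choose $\chi_\varepsilon\in C_c(\Omega)$ with $0\le\chi_\varepsilon\le1$, equal to $1$ on $\Omega_\varepsilon$, and tending to $1$ pointwise as $\varepsilon\to0$. By the last assertion of Lemma 8, only chains containing a step that is not $\varepsilon$-good contribute to $K((1-\chi_\varepsilon)\rho_0)(x)$. Theorem 3(a) and Lemma 7 therefore give, for almost every $x$ near $(c^\gamma,c)$,
$$0\le\rho_0(x)-K(\chi_\varepsilon\rho_0)(x)\le C\delta(\varepsilon)G_0(x)\le C'\delta(\varepsilon)v^{q-1},$$
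with $C'$ independent of $\varepsilon$. Apply (11) to $f=\chi_\varepsilon\rho_0$, use the continuity of $\rho_0$ on $\Omega$, and let $\varepsilon\to0$. We obtain
$$\lim v^{1-q}\rho_0(x)=\frac{pq}\gamma\,c^{\,p-1-\gamma}\int_\Omega\rho_0(y)(1-y_2)^{-q}\,dy .$$

The second coordinate is itself a one-dimensional switching system. The $y_2$-marginal of $\rho_0$ is thus proportional to $y_2^{p-1}(1-y_2)^q$ [1, Section 1]. Its total mass is $q/(p+q)$, so the constant of proportionality is $1/\mathrm B(p,q)$. The last integral therefore equals $1/(p\,\mathrm B(p,q))$.

Finally,
$$\frac{D_0}{x_1}=1-\frac{(1-v)^\gamma}{1-v^\gamma}\sim\gamma v,$$
which gives the stated limit. ∎
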